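\documentclass{article}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcounter{punct}[section]
\renewcommand{\thepunct}{\thesection.\arabic{punct}}
\newcommand{\punct}[1]{\par\smallskip\refstepcounter{punct}{\bf\thepunct. #1}}

\def\R{\mathbb R}\def\C{\mathbb C}
\def\cC{\mathcal C}\def\cD{\mathcal D}\def\cE{\mathcal E}\def\cF{\mathcal F}
\def\cH{\mathcal H}\def\cL{\mathcal L}\def\cN{\mathcal N}
\def\la{\langle}\def\ra{\rangle}\def\ov{\overline}\def\wh{\widehat}
\def\le{\leqslant}\def\ge{\geqslant}
\def\kappa{\varkappa}\def\epsilon{\varepsilon}\def\phi{\varphi}
\def\const{\mathrm{const}}
\def\qed{\hfill$\square$\par\smallskip}
\renewcommand{\Re}{\mathop{\mathrm{Re}}\nolimits}
\renewcommand{\Im}{\mathop{\mathrm{Im}}\nolimits}
\newcommand{\sgn}{\mathop{\mathrm{sgn}}\nolimits}

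\begin{document}

\begin{center}
\Large\bf
Oscillation theory for difference Sturm--Liouville operators
in the imaginary direction
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
We prove an oscillation theorem for semibounded second order difference
operators with shifts $f(s)\mapsto f(s\pm i)$ and measurable coefficients.
Below the essential spectrum, the number of eigenvalues less than $\lambda$
is read off from the zeros of a solution in the strip $|\Im s|<1/2$. A pair
of non-real zeros counts once, and a real zero counts or not according to
an explicit sign. The multiplicity of an eigenvalue is at most the number
of potential wells, and this bound is sharp. For one well, the $n$-th
eigenfunction has exactly $n$ zeros in the well. For operators without a
potential, including the operators with gamma-weights, Sturm's theorems
hold in their classical form. We also show that the absolutely continuous
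spectrum has multiplicity at most two and that the singular continuous
spectrum is simple.}

\section{Introduction}

\punct{Formulation of the problem.}
Set
$$
Df(s)=\frac 1i\bigl(f(s+i/2)-f(s-i/2)\bigr).
$$
Our subject is the operator
\begin{equation}
\cL=\frac1w\,(-D\,p\,D+q)
\label{eq:L}
\end{equation}
in $L^2(\R,w\,ds)$. If $p$ is analytic, then
$$
w\,\cL f(s)=p(s+i/2)\bigl(f(s+i)-f(s)\bigr)+p(s-i/2)\bigl(f(s-i)-f(s)\bigr)+q f(s).
$$
We do not require analyticity. Throughout the paper $p$, $q$, $w$ are real
measurable functions on $\R$ such that, for some constants $\gamma,C\ge0$,
\begin{equation}
p>0,\quad w>0,\quad q\ge-\gamma w\quad\text{a.e.},\qquad
\int_\R\Bigl(p+\frac1p+|q|+w\Bigr)e^{-C|s|}ds<\infty.
\label{eq:hyp}
\end{equation}
Let $\cD$ be the space of functions that are holomorphic in some strip
$|\Im s|<1/2+\delta$ and are $O(e^{-A|s|})$ in it for every $A$; the number
$\delta>0$ depends on the function. On $\cD$ we have the semibounded form
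$$
Q(f,h)=\int_\R\bigl(p\,Df\,\ov{Dh}+qf\,\ov h\bigr)\,ds.
$$
It is closable (Lemma \ref{l:space}). We denote by $H$ the corresponding
self-adjoint operator, i.e., the Friedrichs realization of (\ref{eq:L}).
Its eigenvalues below the essential spectrum are numbered with
multiplicities, $\lambda_0\le\lambda_1\le\dots$, and $N(\lambda)$ is the number
of those less than $\lambda$.

Replace $D$ by $d/ds$. Then $N(\lambda)$ is the number of zeros of a solution
(Sturm), eigenvalues are simple, the spectral multiplicity is at most two
(Weyl), and the singular spectrum is simple (Kac \cite{Kac}). The classical
proofs use the initial value problem. For (\ref{eq:L}) there is no initial
value problem on the real line, and a formal solution can be multiplied by
any $i$-periodic function. We find what these theorems become for
(\ref{eq:L}).

\punct{Operators with gamma-weights.}\label{ss:gamma}
Neretin \cite{Ner} considered the operators
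\begin{equation}
\cL f(s)=\frac{\nu(s+i)}{\nu(s)}\bigl(f(s+i)-f(s)\bigr)
+\frac{\mu(s-i)}{\mu(s)}\bigl(f(s-i)-f(s)\bigr),
\label{eq:Ner}
\end{equation}
where
$$
\mu(s)=e^{cs}\,\frac{\prod_k\Gamma(a_k+is)}{\prod_l\Gamma(b_l+is)},
\qquad \nu(s)=\ov{\mu(\ov s)}.
$$
They have the form (\ref{eq:L}) with
\begin{equation}
w(s)=\mu(s)\nu(s),\qquad p(s)=\mu(s-i/2)\,\nu(s+i/2),\qquad q=0.
\label{eq:pw}
\end{equation}
For special $\mu$ they are diagonalized by the Meixner--Pollaczek, continuous
Hahn and Wilson polynomials, or by index transforms; see \cite{Ner}.

Operators with $q=0$ are also the Hamiltonians of the `discrete quantum
mechanics' of Odake and Sasaki \cite{OS}. In that theory no general
theorem on eigenfunctions was available. In \cite{GOS}, simplicity of the
levels is taken as an assumption, and interlacing of zeros is left to be
verified for each Hamiltonian separately.

\punct{Deformed Schr\"odinger operators.}
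For $p=w=1$ and $q=2+V$ we get
\begin{equation}
\cL f(s)=f(s+i)+f(s-i)+V(s)f(s).
\label{eq:V}
\end{equation}
Exponential potentials occur in conformal field theory \cite{TF} and in the
quantization of mirror curves \cite{GHM}, \cite{LST}. Polynomial potentials
were studied by Grassi and Mari\~no \cite{GM}. They found that the ground
state in a double well can be degenerate, odd, or of variable sign. So
Sturm's theorem, taken literally, is false for (\ref{eq:V}); see also
\cite{FGP}.

\punct{Results of the paper.}
Denote by $\Pi$ the strip $|\Im s|<1/2$. In Section 2, for each $\lambda$
below the essential spectrum, we define {\it principal solutions} $f$ of
the equation $\cL f=\lambda f$. If $\lambda$ is a simple eigenvalue, $f$ is the
real eigenfunction. Both $f$ and $g=p\,Df$ are holomorphic in $\Pi$. We say
that a simple real zero $x$ of $f$ is a {\it node} if
$$
f'(x)\,g(x+i/2)>0.
$$
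For the operator (\ref{eq:V}) this means $f'(x)\Im f(x+i)>0$. For a
differential operator the analogous product is $pf'(x)^2$, so there every
zero is a node.

The main result is Theorem \ref{th:main}. If the zeros of $f$ are simple,
it says that
\begin{equation}
N(\lambda)=\#\{\text{nodes of }f\}
+\#\{\text{conjugate pairs of non-real zeros of $f$ in }\Pi\}.
\label{eq:main}
\end{equation}
The only assumption on the coefficients is (\ref{eq:hyp}).

In Section 4 we suppose that the classically allowed region $q<\lambda w$
consists of $k$ intervals (wells). Then an eigenvalue $\lambda$ has
multiplicity $d\le k$, and $N(\lambda)$ differs from the number of zeros in
the wells by at most $k-d$. For one well this is an exact nodal count. It
applies to the mirror curves of local $\mathbb P^2$ and local
$\mathbb P^1\times\mathbb P^1$, for all values of the Planck constant.

In Section 5 we take $q=0$ and arbitrary $p$, $w$. Positive eigenvalues are
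simple. If $\lambda_n>0$, its eigenfunction has exactly $n$ zeros in $\Pi$,
all real and simple, and the zeros of consecutive eigenfunctions interlace.
For problems on the line, and for even problems on the half-line, these are
the facts that were missing in \cite{GOS}.

In Section 6 we prove the analogs of the theorems of Weyl and Kac for the
continuous spectrum, again under (\ref{eq:hyp}) alone. Section 7 contains
examples. They show that the bound $d\le k$ is attained for every $k$ and
that the second term of (\ref{eq:main}) is necessary.

We always work with the Friedrichs realization. Essential self-adjointness
is neither assumed nor proved.

\punct{The origin of the arguments.}
In the variable $e^{2\pi s}$ the form domain of $H$ is closed under division
by zeros, like a de Branges space \cite{dB} or its indefinite version
\cite{KW}. Testing a function against its own quotients is the classical way
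to locate the zeros of orthogonal polynomials. The weights which we give to
multiple zeros are those of Krein and Langer \cite{KL} for poles of
generalized Nevanlinna functions. The count of zeros has an analog in the
Adamyan--Arov--Krein theorem \cite{AAK}; for the use of indefinite metrics
there, see \cite{BH}. Section 5 uses the iteration argument of Sturm and
Liouville, cf.\ \cite{GK}. The rank two structure of the resolvent used in
Section 6 is visible, for one explicit operator, in \cite{TF}.

\section{Preliminaries}

\punct{The variable $z$.}
The function $z=e^{2\pi s}$ maps $\Pi$ conformally onto
$$
\Omega=\C\setminus(-\infty,0].
$$
We denote a function of $s$ and the corresponding function of $z$ by the same
letter. The letters $t$, $\zeta$, $\xi$ denote points of the $z$-plane. We
set $f^*(z)=\ov{f(\ov z)}$ and call $f$ {\it real} if $f^*=f$. For a
function in $\Omega$ having boundary values a.e., define a function on $\R$ by
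$$
\wh f(t)=f(t)\quad(t>0),\qquad
\wh f(t)=\frac1i\bigl(f(t+i0)-f(t-i0)\bigr)\quad(t<0).
$$
Thus $\wh f(-e^{2\pi s})=Df(s)$. For every rational function $\eta(z)$,
\begin{equation}
\wh{\eta f}=\eta\,\wh f.
\label{eq:module}
\end{equation}

\punct{The form domain.}
The space $\cD$ is dense in $L^2(\R,w\,ds)$, since it contains the functions
$e^{-s^2+iys}$, $y\in\R$. Let $\cF$ be its completion in the norm
$$
\|f\|_\cF^2=\int_\R\bigl(p|Df|^2+(|q|+w)|f|^2\bigr)\,ds.
$$
This expression is equivalent to $Q(f,f)+(\gamma+1)\|f\|^2$.

\begin{lemma}\label{l:space}
Elements of $\cF$ are holomorphic functions in $\Omega$, and convergence in
$\cF$ implies locally uniform convergence. There is an integer $M$ such that
each $f\in\cF$ has the form
\begin{equation}
f(z)=\frac{\Lambda(z)}{2\pi}\int_{-\infty}^0\frac{\wh f(t)\,dt}{\Lambda(t)(t-z)}
+\sum_{|j|\le M}\alpha_jz^j,\qquad \Lambda(z)=(2-z-z^{-1})^M,
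\label{eq:cauchy}
\end{equation}
where $\wh f/\Lambda\in L^1(-\infty,0)$. The form $Q$ is closable, and $\cF$
is the domain of its closure.
\end{lemma}

{\sc Proof.} We have $\Lambda(-e^{2\pi s})=(2\cosh\pi s)^{2M}$. By
(\ref{eq:hyp}) and the Schwarz inequality, for large $M$
$$
\int_{-\infty}^0|\wh f(t)|\,\Lambda(t)^{-1}dt\le\const\cdot\|f\|_\cF .
$$
For $f\in\cD$ the Cauchy formula gives
$f(z)=\frac1{2\pi}\int_{-\infty}^0\wh f(t)(t-z)^{-1}dt$. This implies
(\ref{eq:cauchy}), because $(\Lambda(t)-\Lambda(z))/(t-z)$ is a Laurent
polynomial in $z$. The first term of (\ref{eq:cauchy}) is $O(\|f\|_\cF)$ on
compact subsets of $\Omega$. Hence the second term is $O(\|f\|_\cF)$ in
$L^2([0,1],w\,ds)$. It lies in a fixed finite-dimensional space, so
$\alpha_j=O(\|f\|_\cF)$.

Therefore a Cauchy sequence $f_n\in\cD$ converges locally uniformly to a
function $f$ of the form (\ref{eq:cauchy}), with the density $\lim\wh f_n$.
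By the Sokhotski--Privalov formula this density equals $\wh f$ a.e. So an
element of the completion is determined by the holomorphic function $f$, and
hence by its image in $L^2(\R,w\,ds)$.
\qed

\begin{lemma}\label{l:div}
{\rm a)} Let $f\in\cF$, $\zeta\in\Omega$, $f(\zeta)=0$, and $h=f/(z-\zeta)$.
Then $h\in\cF$, and there are $h_n\in\cD$ such that $h_n\to h$ and
$zh_n\to zh$ in $\cF$.

{\rm b)} Let $f\in\cF$. Let $\eta$ be a rational function with no poles on
$(-\infty,0]\cup\{\infty\}$. If $\eta f$ is holomorphic in $\Omega$, then
$\eta f\in\cF$.
\end{lemma}

{\sc Proof.} If $u\in\cD$ and $u(\zeta)=0$, then $u/(z-\zeta)\in\cD$ and
$$
\|u/(z-\zeta)\|_\cF\le\const\cdot\|u\|_\cF.
$$
Indeed, outside a small disk about $\zeta$ the factor $(z-\zeta)^{-1}$ is
bounded, and we use (\ref{eq:module}). Inside the disk we use Lemma
\ref{l:space} and the maximum principle. Now take $f_n\in\cD$ tending to $f$.
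Subtracting small multiples of $e^{-s^2}$, we make $f_n(\zeta)=0$. Then
$h_n=f_n/(z-\zeta)$ and $zh_n=f_n+\zeta h_n$ converge. To get b), write $\eta$
as a product of factors $(az+b)/(z-\zeta)$ and apply a) repeatedly.
\qed

\punct{Solutions.}
Fix $\lambda\in\C$. Let $\sigma$ be the measure on $\R\setminus\{0\}$ which
equals $p\,ds$ for $t=-e^{2\pi s}$ and $(q-\lambda w)\,ds$ for $t=e^{2\pi s}$.
Consider the symmetric bilinear form
$$
[f,h]=\int\wh f\,\wh h\,d\sigma .
$$
On $\cF$ we have $[f,h^*]=Q(f,h)-\lambda\la f,h\ra$. So the kernel of this form
on $\cF$ is the eigenspace $E=\ker(H-\lambda)$.

A {\it solution} is a function $f\in\cF+z\cF$ such that $[f,h]=0$ for all
$h\in\cD$. This is the weak form of the equation $\cL f=\lambda f$, with a
restriction on growth. If $f=f_1+zf_2$, then $[f,h]=[f_1,h]+[f_2,zh]$.
Applying Lemma \ref{l:div}.a to $(z-1)h$, we see that a solution satisfies
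\begin{equation}
[f,h]=0\qquad\text{whenever $h\in\cF$ and $zh\in\cF$.}
\label{eq:weak}
\end{equation}
Note also that if $f\in\cF+z\cF$ vanishes at $\zeta\in\Omega$, then
$f/(z-\zeta)\in\cF$. To see this, write $f=f_1+(z-\zeta)f_2$ with
$f_1,f_2\in\cF$; then $f_1(\zeta)=0$.

\begin{lemma}\label{l:G}
Let $f$ be a solution. Let $\zeta$ be a non-real point, or a real zero of $f$
in $\Omega$. There is a number $G(\zeta)$ such that
\begin{equation}
\int\frac{\wh f(t)\,\wh h(t)}{t-\zeta}\,d\sigma(t)=G(\zeta)\,h(\zeta)
\qquad\text{for all }h\in\cF.
\label{eq:G}
\end{equation}
In particular, if $f(\zeta)=0$, then $f/(z-\zeta)\in E$ if and only if
$G(\zeta)=0$.
\end{lemma}

{\sc Proof.} The integral converges, since $\wh f/(t-\zeta)\in L^2(|\sigma|)$.
If $h(\zeta)=0$, it equals $[f,h/(z-\zeta)]$, which is zero by
(\ref{eq:weak}). So this functional is proportional to $h\mapsto h(\zeta)$.
\qed

\begin{lemma}\label{l:g}
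For a solution $f$, the function $g=p\,Df$ coincides a.e.\ with a function
holomorphic in $\Pi$. If $x\in\R$ is a zero of $f$ and $\zeta=e^{2\pi x}$, then
$$
g(x+i/2):=\lim_{y\uparrow1/2}g(x+iy)=-\zeta\,G(\zeta).
$$
\end{lemma}

{\sc Proof.} For $h\in\cD$, the left-hand side of (\ref{eq:G}) is the Cauchy
transform of an integrable function. Taking $h=e^{-s^2}$, we see that $G$ is
holomorphic off $\R$ and has boundary values $G_\pm$ on $t<0$ in the sense of
distributions. Let $h_\pm=h(t\pm i0)$. At $t=-e^{2\pi s}$ the density of the
Cauchy transform is $g(s)\wh h(t)/(2\pi|t|)$. Therefore
$$
G_+h_+-G_-h_-=(h_+-h_-)\,g/|t|,
$$
that is, $(G_+-g/|t|)\,h_+=(G_--g/|t|)\,h_-$.
If we replace $h=e^{-s^2}$ by $e^{-s^2+\pi s}$, the ratio $h_+/h_-$ changes
sign. Hence $G_+=G_-=g/|t|$. Thus $G$ continues holomorphically across $t<0$,
and
$$
g(s)=e^{2\pi s}\,G(-e^{2\pi s}).
$$
The right-hand side is holomorphic in $\Pi$. As $y\uparrow1/2$, the point
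$\xi=-e^{2\pi(x+iy)}$ tends to $\zeta$ non-tangentially, so
$|t-\zeta|\le\const\cdot|t-\xi|$ for real $t$. By dominated convergence in
(\ref{eq:G}), $G(\xi)\to G(\zeta)$.
\qed

\punct{Principal solutions.}

\begin{lemma}\label{l:E}
Let $\lambda\in\R$ and $\dim E\ge d\ge1$. Then there is a real $f\ne0$ such
that $f,zf,\dots,z^{d-1}f\in E$.
\end{lemma}

{\sc Proof.} Choose $\zeta>0$ and $h\in E$ with $h(\zeta)\ne0$. If $u\in E$ and
$u(\zeta)=0$, then $[u/(z-\zeta),h]=0$. By Lemma \ref{l:G}, $u/(z-\zeta)\in E$.
Take a real $u\in E\setminus\{0\}$ vanishing at $\zeta$ to order at least $d-1$,
and set $f=u/(z-\zeta)^{d-1}$.
\qed

If $\lambda$ is not in the spectrum, then for each $\zeta\in\Omega$ there is a
unique $K_\zeta\in\cF$ (the Green function) such that $[K_\zeta,h]=h(\zeta)$
for all $h\in\cF$.

\begin{lemma}\label{l:two}
Let $\lambda\in\C$ lie outside the spectrum. Then the functions
$(z-\zeta)K_\zeta$ are solutions, and the space of solutions has dimension at
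most $2$.
\end{lemma}

{\sc Proof.} For $h\in\cD$ we have
$[(z-\zeta)K_\zeta,h]=[K_\zeta,(z-\zeta)h]=0$. Fix a non-real $\xi$. The linear
map $f\mapsto(f(\xi),G(\xi))$ is injective on solutions, by Lemma \ref{l:G} and
because $E=0$.
\qed

Let $\lambda$ be real. If it is an eigenvalue of finite multiplicity $d$, the
{\it principal solution} is the function $f$ of Lemma \ref{l:E}; it is unique
up to a factor. If $\lambda$ is outside the spectrum, we set $d=0$ and call
any nonzero real solution {\it principal}. An example is $(z-1)K_1$. In both
cases
\begin{equation}
E=\{T(z)f:\ T\text{ is a polynomial},\ \deg T<d\}.
\label{eq:E}
\end{equation}
By Lemma \ref{l:G}, $G(\zeta)\ne0$ at each zero of a principal solution. So at
a real zero the number $g(x+i/2)$ is real and nonzero.

\section{The oscillation theorem}

\punct{The statement.}
Let $f$ be a principal solution and $\zeta\in\Omega$ a zero of $f$ of order
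$m=m(\zeta)$. If $\zeta=e^{2\pi x}$ is real and $m$ is odd, we set
$$
\epsilon(\zeta)=\sgn\bigl(f^{(m)}(x)\,g(x+i/2)\bigr).
$$
The sign of $f^{(m)}$ is the same in the variables $s$ and $z$. For all other
zeros we set $\epsilon(\zeta)=0$. The {\it weight} of the zero is
$$
\kappa(\zeta)=\frac{m(\zeta)+\epsilon(\zeta)}2.
$$
A node has weight $1$, any other simple real zero has weight $0$, and a
simple non-real zero has weight $1/2$.

\begin{theorem}\label{th:main}
Let $\lambda\in\R$ lie below the essential spectrum of $H$, and let $f$ be a
principal solution. Then
$$
N(\lambda)=\sum\kappa(\zeta),
$$
where the sum is taken over all zeros of $f$ in the strip $|\Im s|<1/2$.
\end{theorem}

The proof occupies the rest of the section. The quotients
$$
f_{\zeta,j}=\frac f{(z-\zeta)^j}\in\cF,\qquad 1\le j\le m(\zeta),
$$
give a non-positive subspace of the form $Q-\lambda$, and we show that it has
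the maximal possible dimension.

\punct{Pontryagin spaces. Preliminaries.}
A Pontryagin space of index $N$ is the orthogonal sum of a Hilbert space and
an $N$-dimensional space with a negative definite Hermitian form. Its
non-positive subspaces have dimension at most $N$. We use the following
theorem (\cite{Pon}, see also \cite{IKL}).

\smallskip

{\it A bounded self-adjoint operator in a Pontryagin space of index $N$ has an
$N$-dimensional non-positive invariant subspace on which all its eigenvalues
have imaginary part $\le0$.}

\smallskip

Let $\lambda$ be below the essential spectrum. By the spectral theorem, $\cF/E$
with the Hermitian form $\{u,v\}=[u,v^*]$ is a Pontryagin space of index
$N(\lambda)$. By (\ref{eq:E}), the vectors $f_{\zeta,j}$ are linearly
independent in $\cF/E$.

\punct{Calculation. The Gram matrix.}
In this subsection $f$ is any principal solution; $\lambda$ need not be below
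the essential spectrum. Set $d\rho=\wh f^{\,2}d\sigma$.

\begin{lemma}\label{l:gram}
{\rm a)} Let $\eta$ be a rational function whose finite poles lie in $\Omega$.
Suppose that $\eta f$ is holomorphic in $\Omega$ and $\eta=O(z^{2d-2})$ at
infinity. Then $\int\eta\,d\rho=0$.

{\rm b)} For a real zero $\zeta$ of order $m$, the number
$c_\zeta=\int(t-\zeta)^{-m-1}d\rho$ is nonzero. If $m$ is odd, then
$\sgn c_\zeta=-\epsilon(\zeta)$.
\end{lemma}

{\sc Proof.} a) If $d=0$, then $\eta f$ and $z\eta f$ are combinations of the
$f_{\zeta,j}$, and $[f,\eta f]=0$ by (\ref{eq:weak}). If $d\ge1$, decompose
$\eta$ into partial fractions. The integral becomes a combination of the
numbers $[f,f_{\zeta,j}]$ and $[z^af,z^bf]$ with $0\le a,b<d$. They vanish,
since $z^af\in E$.

b) Formula (\ref{eq:G}) with $h=f_{\zeta,m}$ gives
$c_\zeta=G(\zeta)f^{(m)}(\zeta)/m!$. Apply Lemma \ref{l:g}.
\qed

Since $\{f_{\zeta,j},f_{\xi,l}\}=\int(t-\zeta)^{-j}(t-\ov\xi)^{-l}d\rho$, we get
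\begin{equation}
\{f_{\zeta,j},f_{\xi,l}\}=
\begin{cases}
0,&\zeta\ne\ov\xi,\\
0,&\zeta=\xi\in\R,\quad j+l\le m(\zeta),\\
c_\zeta,&\zeta=\xi\in\R,\quad j+l=m(\zeta)+1.
\end{cases}
\label{eq:gram}
\end{equation}

\punct{Proof of the inequality $\sum\kappa(\zeta)\le N(\lambda)$.}
Take all vectors $f_{\zeta,j}$ with $\Im\zeta>0$, and the vectors $f_{\zeta,j}$
with real $\zeta$ and $j\le\kappa(\zeta)$. The zeros of $f$ are symmetric about
the real axis, so the number of these vectors is $\sum\kappa(\zeta)$. By
(\ref{eq:gram}) their Gram matrix is diagonal. Its only nonzero entries are
the numbers $c_\zeta$ with $\epsilon(\zeta)=1$, which are negative. So the
vectors span a non-positive subspace of $\cF/E$.

\punct{Rational multiples of $f$.}

\begin{lemma}\label{l:rat}
If $\eta$ is rational and $\eta f\in\cF$, then modulo $E$ the function $\eta f$
is a linear combination of the $f_{\zeta,j}$.
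\end{lemma}

{\sc Proof.} Subtract the principal parts of $\eta$ at its poles in $\Omega$.
We may then assume that $\eta=T/S$, where $T$, $S$ are polynomials and the
roots of $S$ lie in $(-\infty,0]$. We must show that $\eta f\in E$. For
$h\in\cD$ we have $[\eta f,Sh]=[f,Th]=0$. So it suffices to prove that $S\cD$
is dense in $\cF$.

Write $S=\const\cdot e^{as}\prod_j\cosh\pi(s-x_j)$ with real $a$, $x_j$. In the
closure of $\Pi$ we have $\Re\cosh\pi(s-x_j)\ge0$. For $h\in\cD$ and
$0<\delta<1$ set
$$
h_\delta=h\prod_j\frac{\cosh\pi(s-x_j)}{\cosh\pi(s-x_j)+\delta}.
$$
The zeros of the denominators are at a positive distance from $\Pi$, so
$h_\delta\in S\cD$. On the lines $\Im s=0,\pm1/2$ we have $|h_\delta|\le|h|$, and
$h_\delta\to h$ a.e.\ as $\delta\to0$. By dominated convergence,
$h_\delta\to h$ in $\cF$.
\qed

\punct{Proof of the inequality $N(\lambda)\le\sum\kappa(\zeta)$.}
Choose $\xi>0$ with $f(\xi)\ne0$ and normalize $f(\xi)=1$. Define an operator
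in $\cF$ by
$$
Rh=\frac{h-h(\xi)f}{z-\xi}.
$$
It is bounded by Lemma \ref{l:space} and the closed graph theorem. It commutes
with $h\mapsto h^*$, and it preserves $E$ by (\ref{eq:E}). Next, we substitute
$h=(z-\xi)Rh+h(\xi)f$ and the same expression for $u$. By (\ref{eq:module}),
$$
[Rh,u]-[h,Ru]=\bigl[f,\,u(\xi)Rh-h(\xi)Ru\bigr]
=\Bigl[f,\frac{u(\xi)h-h(\xi)u}{z-\xi}\Bigr].
$$
This is zero by (\ref{eq:weak}). Thus $R$ is self-adjoint in $\cF/E$. Let $\cN$
be the invariant subspace given by Pontryagin's theorem,
$\dim\cN=N(\lambda)$.

Let $h\in\cF$ represent an element of $\cN$, and let $\chi$ be the
characteristic polynomial of $R$ on $\cN$. Then $\chi(R)h\in E$. On the other
hand, $\chi(R)h$ differs from $\chi\bigl((z-\xi)^{-1}\bigr)h$ by a rational
multiple of $f$. Hence $h$ is a rational multiple of $f$. By Lemma
\ref{l:rat}, $\cN$ lies in the span of the $f_{\zeta,j}$.

We have
$$
Rf_{\zeta,j}=\sum_{r=0}^{j-1}\frac{(-1)^r}{(\zeta-\xi)^{r+1}}\,f_{\zeta,j-r}.
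$$
So each zero $\zeta$ gives one Jordan block of $R$, and the eigenvalues
$(\zeta-\xi)^{-1}$ of these blocks are distinct. Therefore $\cN$ is spanned by
the vectors $f_{\zeta,j}$ with $j\le l(\zeta)$, for some integers
$0\le l(\zeta)\le m(\zeta)$. The condition on the eigenvalues gives
$l(\zeta)=0$ for $\Im\zeta<0$. So a pair of non-real zeros contributes at most
$m(\zeta)=\kappa(\zeta)+\kappa(\ov\zeta)$ to $\dim\cN$.

Let $\zeta$ be real, $l=l(\zeta)$, $m=m(\zeta)$. Suppose $2l\ge m+2$ and set
$j=m+1-l$. Then $1\le j\le l$ and $2j\le m$. By (\ref{eq:gram}), the vector
$f_{\zeta,j}\in\cN$ is isotropic and is not orthogonal to $f_{\zeta,l}\in\cN$.
This is impossible in a semidefinite subspace. If $2l=m+1$, then
$c_\zeta=\{f_{\zeta,l},f_{\zeta,l}\}\le0$, so $\epsilon(\zeta)=1$. In all cases
$l\le\kappa(\zeta)$. Theorem \ref{th:main} is proved.
\qed

\section{Potential wells}

\punct{The statement.}
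Let $W\subset\R$ be a union of $k\ge1$ open intervals, bounded or not, with
disjoint closures. We call them {\it wells at the level $\lambda$} if
$q\le\lambda w$ a.e.\ in $W$, $q\ge\lambda w$ a.e.\ outside $W$, and
$q\ne\lambda w$ on a set of positive measure. We identify $W$ with its image
in the $z$-plane.

\begin{theorem}\label{th:wells}
Let $\lambda$ be any eigenvalue of $H$, and let there be $k$ wells at this
level.

{\rm a)} The multiplicity $d$ of $\lambda$ is at most $k$.

{\rm b)} The zeros of the principal solution $f$ in $\Pi$ satisfy
$$
\sum_{\zeta\notin W}\kappa(\zeta)
+\sum_{\zeta\in W}\bigl(m(\zeta)-\kappa(\zeta)\bigr)\le k-d.
$$
In particular, there are at most $k-d$ pairs of non-real zeros.

{\rm c)} If $d=k$, then all zeros of $f$ in $\Pi$ are real and simple, none of
them is an endpoint of a well, and the nodes are exactly the zeros in $W$.
\end{theorem}

Together with Theorem \ref{th:main}, this gives the following statement.

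\begin{corollary}\label{cor:wells}
Suppose in addition that $\lambda$ is below the essential spectrum. Let $Z$ be
the number of zeros of $f$ in $W$, with multiplicities. Then
$$
|N(\lambda)-Z|\le k-d.
$$
If there is one well at the level $\lambda_n$, then $\lambda_n$ is simple, the
zeros of its eigenfunction in $\Pi$ are real and simple, and exactly $n$ of
them lie in the well.
\end{corollary}

\punct{Proof of Theorem \ref{th:wells}.}
Let $(a_j,b_j)$ be the wells in the variable $z$, $0\le a_j<b_j\le\infty$. Set
$$
P(z)=\prod_{j=1}^k(z-a_j)(z/b_j-1),
$$
where $z/\infty=0$. This polynomial is negative on $W$ and positive on
$\R\setminus\ov W$. So $P\,d\sigma$ is a non-negative measure, and its density
is positive on a subset of $(0,\infty)$ of positive measure. Consequently,
for a real $f\ne0$ in $\cF$ and a rational $\eta\ne0$,
\begin{equation}
\int P\,|\eta|^2\,\wh f^{\,2}\,d\sigma>0.
\label{eq:pos}
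\end{equation}

If $\dim E>k$, Lemma \ref{l:E} gives a real $f\ne0$ with $f,\dots,z^kf\in E$.
Then $\int t^j\wh f^{\,2}d\sigma=0$ for $0\le j\le2k$. This contradicts
(\ref{eq:pos}) with $\eta=1$ and proves a).

Now let $f$ be principal. For a zero with $\Im\zeta>0$ set $l(\zeta)=m(\zeta)$.
For a real zero set $l(\zeta)=(m+1)/2$ if $m$ is odd and $P(\zeta)c_\zeta\le0$;
call such zeros special. For the other real zeros set
$l(\zeta)=\lfloor m/2\rfloor$. We claim that
\begin{equation}
\sum_{\Im\zeta\ge0}l(\zeta)\le k-d.
\label{eq:l}
\end{equation}
Otherwise some nonzero combination $\eta$ of the fractions $(z-\zeta)^{-j}$,
$1\le j\le l(\zeta)$, is $O(z^{d-k-1})$ at infinity. Then
$P\eta\eta^*=O(z^{2d-2})$. The poles of $P\eta\eta^*$ have orders at most
$m(\zeta)$, except at special zeros. There its leading term is
$P(\zeta)|\beta_\zeta|^2(z-\zeta)^{-m-1}$, where $\beta_\zeta$ is the
coefficient of $(z-\zeta)^{-l(\zeta)}$ in $\eta$. We subtract these terms and
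apply Lemma \ref{l:gram} to the remainder. This gives
$$
\int P\,|\eta|^2d\rho=\sum_{\text{special }\zeta}|\beta_\zeta|^2P(\zeta)\,c_\zeta\le0,
$$
contrary to (\ref{eq:pos}). So (\ref{eq:l}) holds.

For $\Im\zeta>0$ we have $l(\zeta)=\kappa(\zeta)+\kappa(\ov\zeta)$. For real
zeros, Lemma \ref{l:gram}.b shows that $l=\kappa$ outside $\ov W$ and
$l=m-\kappa$ in $W$. At an endpoint of a well,
$l=\lceil m/2\rceil\ge\kappa$. This proves b). If $d=k$, then all $l(\zeta)$
vanish, and we get c).
\qed

\section{Operators without a potential}

\punct{The statement.}
In this section $q=0$, so $H\ge0$. Let $f_n$ be real eigenfunctions
corresponding to the eigenvalues $\lambda_n$ below the essential spectrum. If
$\lambda_0=0$ has multiplicity $d$, we take $f_j=z^jf_0$ for $j<d$, where $f_0$
is principal. Zeros are counted with multiplicities.

\begin{theorem}\label{th:sturm}
{\rm a)} Every positive eigenvalue of $H$ is simple, and the zeros of its
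eigenfunction in $\Pi$ are real and simple. If $\lambda_n>0$, then $f_n$ has
exactly $n$ zeros in $\Pi$.

{\rm b)} A nonzero real combination of $f_0,\dots,f_n$ has at most $n$ zeros
in $\Pi$.

{\rm c)} If $\lambda_l>0$, a nonzero real combination of $f_l,\dots,f_n$
changes sign on $\R$ at least $l$ times.

{\rm d)} If $\lambda_n>0$, the zeros of $f_n$ and $f_{n+1}$ strictly interlace.
\end{theorem}

At a positive level the whole line is a single well. So a) is contained in
Section 4. For the other statements we need an analog of Rolle's theorem.

\punct{The inverse operator does not add zeros.}

\begin{lemma}\label{l:rolle}
Let $0$ be below the essential spectrum. Let $u$ be a real function in the
domain of $H$. Suppose that $v=Hu$ is a nonzero element of $\cF$ with at most
$n$ zeros in $\Omega$. Then $u$ has at most $n$ zeros in $\Omega$.
\end{lemma}

{\sc Proof.} Suppose not. Then $u=Su_1$, where $S$ is a real polynomial of
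degree at least $n+1$ with roots in $\Omega$, and $u_1$ is holomorphic in
$\Omega$. Let $\zeta_1,\zeta_2,\dots$ be the real zeros of $u_1$, repeated
according to multiplicity. By (\ref{eq:cauchy}), the function
$u\cdot\bigl(z/(1+z)^2\bigr)^{M+1}$ is bounded for $\Re z>0$. The Blaschke
condition gives $\sum\min(\zeta_j,1/\zeta_j)<\infty$. Hence the products
$$
\eta_r=\prod_{j\le r,\ \zeta_j>1}\frac1{1-z/\zeta_j}
\prod_{j\le r,\ \zeta_j\le1}\frac1{1-\zeta_j/z}
$$
converge to a meromorphic function $\eta$, and $\eta_ru_1\to\eta u_1$ locally
uniformly in $\Omega$. The function $\eta u_1$ has no zeros on $t>0$. On $t<0$
we have $0<\eta\le\eta_r\le1$.

Let $T$ be a real polynomial whose roots are the real zeros of $v$, with
multiplicities. Then $\deg T\le n$, and $Tv$ does not change sign on $t>0$. One
of the four functions $\theta=\pm T/S$, $\pm zT/S$ satisfies
$$
\theta>0\quad\text{on }t<0,\qquad\theta\,\eta\,u\,v\le0\quad\text{on }t>0.
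$$
By Lemma \ref{l:div}, $h_r=\theta\eta_ru\in\cF$. The functions $Dh_r$ converge
in $L^2(p\,ds)$, by dominated convergence. On the orthogonal complement of
$\ker H$, the norm of $Dh$ in $L^2(p\,ds)$ is equivalent to $\|h\|_\cF$. So the
components of $h_r$ in this complement converge in $\cF$. The components in the
finite-dimensional space $\ker H$ then converge pointwise, and hence in $\cF$.
Thus $h=\theta\eta u\in\cF$. We obtain
$$
0\le\int_\R p\,Du\,Dh\,ds=\int_\R v\,h\,w\,ds<0,
$$
a contradiction.
\qed

\punct{Proof of Theorem \ref{th:sturm}.}
b) Let $\lambda_n=0$. The kernel of $H$ consists of the $h\in\cF$ with $Dh=0$.
If $f_0(\zeta)=0$, then $f_0/(z-\zeta)$ is in the kernel, contrary to
(\ref{eq:E}). So $f_0$ has no zeros in $\Omega$, and the statement follows.

Let $\lambda_n>0$, and let $V$ be the real span of $f_0,\dots,f_n$. On $V^\perp$
we have $H\ge\lambda'$ for some $\lambda'>\lambda_n$. Let $\cC$ be the real span
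of $f_n$ and the functions $f_n/(z-\zeta)$, where $\zeta$ runs over the $n$
nodes of $f_n$. Then $\dim\cC=n+1$, and each nonzero element of $\cC$ has at
most $n$ zeros. By (\ref{eq:gram}), $Q(h,h)\le\lambda_n\|h\|^2$ on $\cC$. Hence
the orthogonal projection $\cC\to V$ is bijective.

Let $u\in V$, $Hu\ne0$. For each $j$ there is $r_j\in V^\perp$ such that
$H^ju+r_j\in\cC$, and $\|r_j\|_\cF=O(\lambda_n^j)$. Set $u_j=u+H^{-j}r_j$, the
inverse being taken on $V^\perp$. Since $H^ju_j\in\cC\setminus\{0\}$, Lemma
\ref{l:rolle} applied $j$ times shows that $u_j$ has at most $n$ zeros. We have
$\|u_j-u\|_\cF=O\bigl((\lambda_n/\lambda')^j\bigr)$. By the Hurwitz theorem,
$u$ has at most $n$ zeros. The case $Hu=0$ was treated above.

c) Suppose the combination $u$ changes sign at exactly $r<l$ points. Take a
nonzero real combination $v$ of $f_0,\dots,f_r$ vanishing at these points. By
b), these zeros of $v$ are simple and there are no others. So $uv$ has constant
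sign, whereas $\la u,v\ra=0$.

d) A nonzero real combination of $f_n$, $f_{n+1}$ has at least $n$ sign changes
and at most $n+1$ zeros. So it has no multiple real zero. Therefore
$f_nf_{n+1}'-f_n'f_{n+1}$ does not vanish on $\R$, which implies interlacing.
\qed

\section{Multiplicity of the continuous spectrum}

\punct{The statement.}
We return to arbitrary $p$, $q$, $w$ satisfying (\ref{eq:hyp}).

\begin{theorem}\label{th:kac}
The absolutely continuous spectrum of $H$ has multiplicity at most $2$. The
singular continuous spectrum of $H$ is simple.
\end{theorem}

\punct{The spectral matrix.}
Realize $H$ as multiplication by $\lambda$ in a direct integral
$\int^\oplus\cE_\lambda\,d\tau(\lambda)$, where $\tau$ is a finite measure.
Denote by $\tilde u$ the section corresponding to a function $u$. Let
$\zeta_1,\zeta_2,\dots$ be the positive rational numbers. Evaluation at
$\zeta_j$ is continuous on $\cF$. So there are sections $e_j$ such that
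$$
u(\zeta_j)=\int\la\tilde u,e_j\ra\,d\tau\quad(u\in\cF),\qquad
\int\frac{\|e_j\|^2\,d\tau}{\lambda+\gamma+1}<\infty.
$$
Consider the infinite matrix
$$
B_{lj}(\lambda)=(\zeta_l-\zeta_j)\,\la e_j(\lambda),e_l(\lambda)\ra .
$$
Its rank is the supremum of the ranks of its finite submatrices. Theorem
\ref{th:kac} follows from the next two lemmas.

\begin{lemma}\label{l:upper}
The rank of $B(\lambda)$ is at most $4$ a.e.\ with respect to the absolutely
continuous part of $\tau$, and at most $2$ a.e.\ with respect to its singular
part.
\end{lemma}

\begin{lemma}\label{l:lower}
The rank of $B(\lambda)$ equals $2\dim\cE_\lambda$ a.e.\ with respect to the
continuous part of $\tau$.
\end{lemma}

\punct{Proof of Lemma \ref{l:upper}.}
For a non-real value $\omega$ of the spectral parameter, the Green function
$K_{\zeta_j}$ corresponds to the section $e_j/(\lambda-\omega)$. By Lemma
\ref{l:two}, the matrix
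$$
Y_{lj}(\omega)=(\zeta_l-\zeta_j)\,K_{\zeta_j}(\zeta_l)
=\int\frac{B_{lj}(\lambda)\,d\tau(\lambda)}{\lambda-\omega}
$$
has rank at most $2$. By Fatou's theorem, for Lebesgue-a.e.\ $\lambda$,
$$
Y(\lambda+i\delta)-Y(\lambda-i\delta)\to2\pi i\,\tau'(\lambda)B(\lambda),
\qquad\delta\downarrow0.
$$
An entrywise limit does not increase the rank, and the first statement follows.

For the second we use Poltoratski's theorem (\cite{Pol}, see also \cite{JL}).
It says that for $\phi\in L^1(\tau)$ and for a.e.\ $\lambda$ with respect to
the singular part of $\tau$,
$$
\int\frac{\phi(y)\,d\tau(y)}{y-\lambda-i\delta}\ \Big/
\int\frac{d\tau(y)}{y-\lambda-i\delta}\ \to\ \phi(\lambda),
\qquad\delta\downarrow0.
$$
The denominator tends to infinity at a.e.\ such $\lambda$. So the part of the
integral $Y_{lj}$ taken outside a bounded interval about $\lambda$ is
negligible, and the theorem applies to $\phi=B_{lj}$. Thus $B(\lambda)$ is a
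limit of scalar multiples of $Y(\lambda+i\delta)$.
\qed

\punct{Proof of Lemma \ref{l:lower}.}
Set $\mathbf e_j=(e_j,\zeta_je_j)\in\cE_\lambda\oplus\cE_\lambda$ and
$J(a,b)=(-b,a)$. Then $B_{lj}=\la J\mathbf e_j,\mathbf e_l\ra$. Since $J$ is
invertible, it suffices to show that the $\mathbf e_j$ are total in
$\cE_\lambda\oplus\cE_\lambda$.

Suppose this fails on a bounded set $X$ which has positive measure and contains
no atoms of $\tau$. Choose a measurable section $(b,-a)$ orthogonal to all
$\mathbf e_j$, of norm $1$ on $X$ and zero outside $X$. For $r\in\R$ let
$u_r,v_r\in\cF$ correspond to the sections $e^{ir\lambda}a$ and
$e^{ir\lambda}b$. Then $v_r(\zeta_j)=\zeta_ju_r(\zeta_j)$ for all $j$, so
$v_r=zu_r$. In particular $u_r\ne0$. The number
\begin{equation}
\la v_r,u_r\ra=\int_\R e^{2\pi s}|u_r|^2\,w\,ds
\label{eq:const}
\end{equation}
is positive and does not depend on $r$.

The function $r\mapsto u_r(\zeta_j)$ is the Fourier transform of a finite
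measure without atoms. By Wiener's theorem it tends to zero in the mean square.
So there is a sequence $r_n$ such that $u_{r_n}(\zeta_j)\to0$ for all $j$. The
functions $u_r$ are bounded in $\cF$. By Lemma \ref{l:space} and Vitali's
theorem, $u_{r_n}\to0$ locally uniformly. On the other hand,
$$
\int_{|s|>A}e^{2\pi s}|u_r|^2\,w\,ds\le e^{-2\pi A}\bigl(\|u_r\|^2+\|v_r\|^2\bigr)
=e^{-2\pi A}\,\tau(X).
$$
Hence (\ref{eq:const}) tends to zero along $r_n$, a contradiction.
\qed

\section{Examples}

\punct{A test for membership in $\cF$.}
Let $f$ be holomorphic and of at most exponential growth in a strip
$|\Im s|<1/2+\delta$. Suppose that $f\in L^2\bigl((|q|+w)\,ds\bigr)$ and
$f(s\pm i/2)\in L^2(p\,ds)$. Then $f\in\cF$, since $e^{-s^2/n}f\in\cD$ and these
functions converge to $f$ by dominated convergence. We use this remark
below without comment.

\punct{Gamma-weights.}
In the notation of Subsection \ref{ss:gamma}, let $\Re a_k>0$ and
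$\Re b_l\ge0$. The function $p=|\mu(s-i/2)|^2$ is continuous and positive on
$\R$, and (\ref{eq:hyp}) follows from Stirling's formula. So Theorems
\ref{th:sturm} and \ref{th:kac} hold for any number of gamma-factors.

For $\Re b_l>0$, our $H$ is the Friedrichs extension of the operator
(\ref{eq:Ner}) on the domain $\cH[w]$ of \cite{Ner}. Indeed, a shift of the
contour gives $\la\cL f,h\ra=Q(f,h)$ on $\cH[w]$, and $\cH[w]\subset\cF$. This
subspace is dense in $\cF$, because it contains the convolutions of elements of
$\cD$ with Gaussians. In the half-line problems of \cite{Ner} the weights
(\ref{eq:pw}) are even, and one restricts $H$ to even functions.

Suppose $c=0$ and the numerator of $\mu$ has $r$ more factors than the
denominator. Then $e^{2\pi js}\in\ker H$ for all integers $j$ with $4|j|<r$.
This is why a multiple eigenvalue $0$ is allowed in Theorem \ref{th:sturm}.

\punct{Mirror curves and polynomial potentials.}
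If $q/w\to+\infty$ as $|s|\to\infty$, then the spectrum is discrete, by Lemma
\ref{l:space} and Montel's theorem. Let $\hbar>0$, $x=\hbar s$, and
$e^{\mp y}f(s)=f(s\pm i)$.

a) The operator $e^y+e^{-y}+e^x+me^{-x}$, $m>0$, corresponds to local
$\mathbb P^1\times\mathbb P^1$. It has the form (\ref{eq:V}) with a convex
potential.

b) The operator $e^x+e^y+e^{-x-y}$ corresponds to local $\mathbb P^2$. The
unitary substitution $y\mapsto y-x/2$ turns it into
$e^x+e^{-x/4}(e^y+e^{-y})e^{-x/4}$. After multiplication of functions by
$e^{-x/4}$, we get (\ref{eq:L}) with $p=1$, $w=e^{x/2}$, $q=2+e^{3x/2}$. The
function $q/w=e^x+2e^{-x/2}$ is convex.

In both cases, by Corollary \ref{cor:wells}, the $n$-th eigenfunction has
exactly $n$ zeros between the classical turning points.

c) Let $V$ in (\ref{eq:V}) be a polynomial of degree $2k$ with a positive
leading coefficient. Then all multiplicities are at most $k$, and each
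eigenspace has the form (\ref{eq:E}).

\punct{The bound $d\le k$ is sharp.}
Let $p=w=1$, fix $k\ge1$, and consider the functions
$$
\phi_j(s)=e^{\pi(2j-k+1)s}(\cosh s)^{-\pi k},\qquad j=0,\dots,k-1.
$$
They decrease exponentially in the strip $|\Im s|\le1$. Define
$\theta\in(-1,1)$ by $\tan\theta=\tan1\cdot\tanh s$. Since
$\cosh(s\pm i)=e^{\pm i\theta}\cosh s\cdot\cos1/\cos\theta$, we have
$$
\phi_j(s+i)+\phi_j(s-i)=2U\phi_j(s),\qquad
U=(-1)^{k-1}\Bigl(\frac{\cos\theta}{\cos1}\Bigr)^{\pi k}\cos(\pi k\theta).
$$
So for $q=2-2U$ all the $\phi_j$ lie in $\ker H$. The set $U>0$ consists of $k$
intervals. On each of them $\log U$ is concave in $\theta$, and $\max U>1$.
Hence there are exactly $k$ wells at the level $0$, and $d=k$.

For $q=2-2e\cos2s$, all the functions $e^{-s^2+2\pi js}$, $j\in\mathbb Z$, lie
in $\ker H$. So Theorem \ref{th:kac} has no analog for the point spectrum.

\punct{A positive eigenfunction which is not a ground state.}
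Let $p=w=1$, $0<a<1/2$, and
$$
\phi(s)=\frac{s^2+a^2}{\cosh s},\qquad q=2-\frac{\phi(s+i)+\phi(s-i)}{\phi(s)}.
$$
The potential is real and bounded, and it tends to $2-2\cos1>0$ at infinity.
So $H\phi=0$, and $0$ is below the essential spectrum. By (\ref{eq:E}),
$\phi=T(z)f$ with a principal $f$. Since $q$ is bounded, the domain of $H$ is
that of $D^2$, so $f$ is holomorphic for $|\Im s|<1$. The function $\phi$ does
not vanish at $\pm i(a-1)$, hence $T(e^{\pm2\pi ia})\ne0$. Thus the zeros of
$f$ in $\Pi$ are exactly $\pm ia$. By Theorem \ref{th:main}, $H$ has exactly
one negative eigenvalue, although $\phi>0$ on $\R$.

\end{document}
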